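\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A weighted complete intersection theorem\\ for hemi-bundled two families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{(A_i,B_i)\}_{i=1}^m$ be pairs of sets with $|A_i|=a_i$, $|B_i|=b_i$, $A_i\cap B_i=\emptyset$ and $A_i\cap B_j\neq\emptyset$ for $i<j$. Suppose that the sets $A_i$ are $s$-intersecting, the $a_i$ are non-decreasing, the $b_i$ are non-increasing, and $a_m\le b_m+s-1$. We prove that $\sum_i AK(a_i+b_i,a_i,s)^{-1}\le 1$, where $AK$ is the Ahlswede--Khachatrian function. The inequality holds more generally in threshold form, for subspaces over any field. It is sharp for all parameters, and none of the three conditions on the sizes can be dropped. It was previously known for $s=1$ with $a_i+b_i$ constant (Yu, Kong, Xi, Zhang and Ge) and for uniform families (Scott and Wilmer). We also show that, outside one degenerate case, equality forces the $A_i$ to lie in a Frankl family.
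\end{abstract}

\section{Introduction}

The theory of cross-intersecting set pairs starts from the following inequality, found by Bollob\'as in 1965.

\begin{theorem}\label{bol}\cite{B65}
Let $\{(A_i,B_i)\}_{i=1}^m$ be pairs of sets with $|A_i|=a_i$ and $|B_i|=b_i$, such that $A_i\cap B_j=\emptyset$ exactly when $i=j$. Then
\begin{equation}\label{bolineq}
\sum_{i=1}^m\binom{a_i+b_i}{a_i}^{-1}\le1.
\end{equation}
\end{theorem}

Lov\'asz \cite{L77} carried the uniform case over to subspaces by means of exterior algebra, and F\"uredi \cite{F84} added a threshold. Call a sequence $\{(A_i,B_i)\}_{i=1}^m$ of pairs of subspaces of a finite dimensional vector space a \emph{skew $t$-system} if $\dim(A_i\cap B_i)\le t$ for all $i$ and $\dim(A_i\cap B_j)>t$ for all $i<j$. For such a system we always write
\[
\dim A_i=a_i+t,\qquad \dim B_i=b_i+t.
\]
Scott and Wilmer \cite{SW} proved (\ref{bolineq}) for real skew $0$-systems with $a_1\le\dots\le a_m$ and $b_1\ge\dots\ge b_m$. Recently, Wu, Li, Lu and Feng \cite{WLLF} gave a multipart version of that result, and Huang and Wang \cite{HW} proved (\ref{bolineq}) for all $t$ and without monotonicity when $\dim(A_i\cap B_j)>t$ for all $i\ne j$.

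A system is \emph{hemi-bundled} if the $A_i$ are also required to intersect one another. Yu, Kong, Xi, Zhang and Ge showed that the weights can then be increased, provided that all the pairs have the same total dimension.

\begin{theorem}\label{ykxzg}\cite{YKXZG}
Let $\{(A_i,B_i)\}_{i=1}^m$ be a real skew $t$-system. Suppose that
\begin{itemize}
\item $\dim(A_i\cap A_j)\ge t+1$ for all $i,j$,
\item $a_i+b_i=N$ and $a_i\le b_i$ for all $i$, and $a_1\le\dots\le a_m$.
\end{itemize}
Then $\sum_{i=1}^m\binom{N-1}{a_i-1}^{-1}\le1$.
\end{theorem}

For larger intersections, the natural bound comes from the complete intersection theorem. For $1\le s\le a$, $n>2a-s$ and $0\le r\le a-s$, the \emph{Frankl families} are
\[
\cF_r=\cF_r(n,a,s)=\Big\{F\in\binom{[n]}{a}:|F\cap[s+2r]|\ge s+r\Big\}.
\]
Ahlswede and Khachatrian \cite{AK} proved that the maximum size of an $s$-intersecting family in $\binom{[n]}a$ is
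\[
AK(n,a,s)=\max_{0\le r\le a-s}|\cF_r(n,a,s)|.
\]
The next result was conjectured by Gerbner \emph{et al.} \cite{G} and proved by Scott and Wilmer.

\begin{theorem}\label{swak}\cite{SW}
In Theorem~\ref{bol}, suppose that $a_i=a\le b=b_i$ and $|A_i\cap A_j|\ge s$ for all $i,j$. Then $m\le AK(a+b,a,s)$.
\end{theorem}

Our main theorem contains both Theorem~\ref{ykxzg} and Theorem~\ref{swak}. It removes the constant-sum hypothesis from the first and the uniformity hypothesis from the second.

\begin{theorem}\label{main}
Let $s\ge1$ and $t\ge0$, and let $\{(A_i,B_i)\}_{i=1}^m$ be a skew $t$-system over an arbitrary field. Suppose that
\begin{itemize}
\item $\dim(A_i\cap A_j)\ge t+s$ for all $1\le i,j\le m$,
\item $a_1\le\dots\le a_m$ and $b_1\ge\dots\ge b_m$,
\item $a_m\le b_m+s-1$.
\end{itemize}
Then
\begin{equation}\label{mainineq}
\sum_{i=1}^m\frac1{AK(a_i+b_i,a_i,s)}\le1.
\end{equation}
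\end{theorem}

For $s=1$ the denominators are $\binom{a_i+b_i-1}{a_i-1}$. The range $a\le b+s-1$ is the whole range in which being $s$-intersecting restricts a family in $\binom{[a+b]}a$. For every $(a,b)$ in this range and every $t$, equality is attained: pair the members of a largest Frankl family with their complements, add $t$ common new elements to all the sets, and take coordinate subspaces. Section~4 shows that neither monotonicity condition can be dropped and that the range cannot be enlarged.

Specializing to coordinate subspaces gives the following.

\begin{theorem}\label{sets}
Theorem~\ref{main} holds for finite sets, with cardinality in place of dimension. In particular, if $\mathcal A\subseteq2^{[n]}$ is an $s$-intersecting antichain whose members have size at most $(n+s-1)/2$, then
\[
\sum_{A\in\mathcal A}\frac1{AK(n,|A|,s)}\le1.
\]
\end{theorem}

The last inequality is an LYM form of the complete intersection theorem. Its case $s=1$ is due to Bollob\'as \cite{B73}.

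Yu \emph{et al.} \cite{YKXZG} found the extremal uniform set systems for $s=1$, $t=0$ and $a<b$ under the symmetric hypothesis of Theorem~\ref{bol}, and asked about subspaces and thresholds. We answer the part of this question that concerns the first family, for all $s$.

\begin{theorem}\label{stab}
Suppose that equality holds in (\ref{mainineq}). Then $a_1=\dots=a_m=:a$, and $AK(a+b_i,a,s)=m$ for every $i$. Moreover, unless $s=1$ and $a=b_1$, there are an integer $r$ with $|\cF_r(a+b_1,a,s)|=m$ and a subspace $T$ such that
\[
\dim T=t+s+2r\qquad\text{and}\qquad\dim(A_i\cap T)\ge t+s+r\quad\text{for all }i.
\]
The same holds for finite sets, with $T$ a set.
\end{theorem}

\begin{Remark}
The exception is needed because $\binom{[2a]}a$ has many maximum intersecting families. The $b_i$ need not be equal when $s\ge2$, because $\binom{[2a-s]}a$ can be extremal for several values of $b$.
\end{Remark}

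Finally, for symmetric systems of sets and $s=1$, dropping every hypothesis on the sizes costs only a constant factor.

\begin{proposition}\label{three}
In Theorem~\ref{bol}, suppose that $A_i\cap A_j\ne\emptyset$ for all $i,j$. Then $\sum_{i=1}^m\binom{a_i+b_i-1}{a_i-1}^{-1}\le3$. No constant smaller than $2$ can replace $3$.
\end{proposition}

Section~2 collects the known results we need and develops our main tool. Section~3 contains the proofs of the statements above, and Section~4 discusses the hypotheses and some open questions.

\section{Preliminaries}

Fix $s\ge1$. We write $S+x=S\cup\{x\}$ and $S-x=S\setminus\{x\}$. A family is \emph{$s$-intersecting} if any two members, not necessarily distinct, share at least $s$ elements. Its \emph{level} $x$ consists of its members of size $x$.

\subsection{Shifted families}

A family $\cU\subseteq2^{[k]}$ is \emph{shifted} if $S-y+x\in\cU$ whenever $y\in S\in\cU$, $x\notin S$ and $x<y$. We use the following standard facts about the shifts of Erd\H os, Ko and Rado \cite{EKR}; see \cite{Fr}. Each shift acts on the levels separately, keeps their sizes, and fixes a level that is already shifted. It preserves inclusions between families, up-sets, and the $s$-intersecting property. Running through all the shifts on $[k]$ sufficiently often makes every family shifted. For each $k$ we fix one such composition of shifts and denote it by $\sigma$.

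We call a shifted $s$-intersecting up-set on $[k]$, $k\ge s$, a \emph{standard} family. It may be empty.

The proof of Theorem~\ref{main} treats $AK(n,a,s)$ simply as $\max_r|\cF_r|$ and does not rely on \cite{AK}. The following result is needed only for Theorem~\ref{stab}.

\begin{theorem}\label{unique}\cite{AK,EKR}
Let $n>2a-s$ and $(s,n)\ne(1,2a)$. Every $s$-intersecting family in $\binom{[n]}a$ of size $AK(n,a,s)$ is a Frankl family, up to a permutation of $[n]$.
\end{theorem}

\subsection{Exterior algebra and initial hypergraphs}

Let $V$ be a vector space over an infinite field, with basis $e_1,\dots,e_d$. Let $e_S$, $S\subseteq[d]$, be the monomial basis of $\bigwedge V$. For a subspace $C$, let $\tilde C$ be the wedge product of a basis of $C$. Then $\tilde C\wedge\tilde D=0$ if and only if $C\cap D\ne0$.

Let $\omega:[d]\to\mathbb R$ have distinct subset sums $\omega(S)$; unless stated otherwise, $\omega(x)=2^x$. For a non-zero homogeneous $u\in\bigwedge V$, let $\ins(u)$ be the set $S$ with least $\omega(S)$ such that $e_S$ occurs in $u$. For a graded subspace $W$, let $\cH(W)$ be the family of all such initial sets of elements of $W$. Gaussian elimination gives $|\cH(W)|=\dim W$. If $\ins(u)$ and $\ins(u')$ are disjoint, then $u\wedge u'$ is non-zero and its initial set is their union. In particular, $\cH(I)$ is an up-set for every graded ideal $I$.

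For $S\subseteq[d]$ put $H_S=\spn\{e_x:x\notin S\}$. Define $\iota_Su\in\bigwedge H_S$ by requiring that $e_S\wedge\iota_Su$ is the sum of the terms of $u$ divisible by $e_S$. If $C+H_S\neq V$, then $\iota_S\tilde C=0$. Otherwise a basis of $C\cap H_S$ extends to a basis of $C$ by vectors in $e_x+H_S$, $x\in S$, so $\iota_S\tilde C$ is a multiple of $\widetilde{C\cap H_S}$. Hence
\begin{equation}\label{contr}
\iota_S\tilde C\wedge\iota_S\tilde D=0\qquad\text{whenever }C\cap D\cap H_S\ne0.
\end{equation}
The next lemma is essentially due to Scott and Wilmer \cite{SW}. We give the argument since our field is arbitrary.

\begin{lemma}\label{init}
Let $\mathcal C$ be a collection of subspaces with $\dim(C\cap D)\ge s$ for all $C,D\in\mathcal C$, and let $W=\spn\{\tilde C:C\in\mathcal C\}$. Then $\cH(W)$ is $s$-intersecting, for every basis and every $\omega$.
\end{lemma}

\begin{proof}
Suppose that $u,u'\in W$ and that $S=\ins(u)\cap\ins(u')$ has fewer than $s$ elements. By (\ref{contr}) and bilinearity, $\iota_Su\wedge\iota_Su'=0$. But the two factors have disjoint initial sets $\ins(u)\setminus S$ and $\ins(u')\setminus S$, a contradiction.
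\end{proof}

A property holds for a \emph{generic} basis if it holds on a non-empty Zariski open set of ordered bases. Finitely many such properties can be satisfied at once. The following two facts are standard. The first is the general position lemma used in \cite{F84}. The second says that generic initial ideals in the exterior algebra are strongly stable in every characteristic; see \cite{AHH} and \cite[Section 5.2]{HH}.

\begin{lemma}\label{generic}
\begin{enumerate}[(i)]
\item Let $U\subseteq V$ be a subspace and $0\le n\le d$. For a generic basis, $H=H_{[n]}$ satisfies $\dim(U\cap H)=\max\{\dim U-n,0\}$. Equivalently, the image of $U$ in $V/H$ has dimension $\min\{\dim U,n\}$.
\item Let $I\subseteq\bigwedge V$ be a graded ideal. For a generic basis, $\cH(I)$ is shifted.
\end{enumerate}
\end{lemma}

In case (i) we say that $H$ is \emph{in general position} to $U$.

\subsection{A recursion on lattice points}

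The proof of Theorem~\ref{ykxzg} rests on a local LYM-inequality for intersecting families. Its analogue for $AK$ is false. For example, $\cF_0(8,3,2)$ has size $6=AK(8,3,2)$, while its upper shadow has size $15<17=AK(8,4,2)$. We replace the normalized size of a family by its probability of surviving a random process. This subsection constructs the transition probabilities.

A \emph{type} is a pair $\theta=(a,b)$ of integers with $s\le a\le b+s-1$. We write $n=a+b$ and $M_\theta=AK(n,a,s)$. For $\theta'=(a',b')$, we write $\theta\preceq\theta'$ if $a\le a'$ and $b\ge b'$.

A \emph{point} is a pair $v=(x,y)$ of non-negative integers. For $x\ge s-1$ its \emph{reflection} is $v^*=(y+s-1,x-s+1)$. The points $v_r=(s+r-1,r)$, $r\ge1$, are called \emph{critical}; they are fixed by the reflection. Put
\[
c(v_r)=\frac r{s+2r-1},\qquad c(v)=1\ \text{ for all other points }v.
\]

Fix a type $\theta$. Its \emph{box} consists of the points with $x\le a$ and $y\le b$, and a point is \emph{inner} if $x<a$ and $y<b$. A critical point with $x<a$ is inner. Let $w=0$ outside the box, let $w(a,b)=1$, and at the other points of the box let
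\begin{equation}\label{wdef}
w(x,y)=\max\Big\{w(x+1,y)+w(x,y+1),\ \frac{w(x+1,y)}{c(x,y)}\Big\}.
\end{equation}
Put $R(x,y)=w(x+1,y)/w(x,y+1)$ at inner points, $R=0$ if $x\ge a$, and $R=\infty$ if $x<a$ and $y\ge b$. At every point define
\[
\gamma=\min\Big\{\frac R{1+R},\,c\Big\},\qquad\delta=\min\Big\{\frac1{1+R},\,\frac cR\Big\},
\]
so that $(\gamma,\delta)=(0,1)$ if $R=0$ and $(\gamma,\delta)=(1,0)$ if $R=\infty$. Then $\gamma+\delta\le1$. As functions of $R$, $\gamma$ is non-decreasing and $\delta$ is strictly decreasing.

By (\ref{wdef}), $w(x+1,y)=\gamma(x,y) w(x,y)$ and $w(x,y+1)=\delta(x,y) w(x,y)$ at all points other than $(a,b)$. Therefore, at every point,
\begin{equation}\label{super}
w(x+1,y)\le\gamma(x,y)w(x,y),\qquad w(x,y+1)\le(1-\gamma(x,y))w(x,y),
\end{equation}
and at inner points,
\begin{equation}\label{rec}
R(x,y)=\frac{\gamma(x,y+1)}{\delta(x+1,y)}.
\end{equation}
We add the subscript $\theta$ when several types are involved.

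\begin{lemma}\label{mono}
\begin{enumerate}[(i)]
\item $\gamma(v)+\gamma(v^*)\le1$ whenever $v^*$ is defined.
\item If $\theta\preceq\theta'$, then $R_\theta\le R_{\theta'}$, and hence $\gamma_\theta\le\gamma_{\theta'}$, at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We show that $\gamma(v)\le\delta(v^*)$, by downward induction on $x+y$. Write $v^*=(x^*,y^*)$. If $x\ge a$ then $\gamma(v)=0$, and if $x^*\ge a$ then $\delta(v^*)=1$. Otherwise both points are inner, since $a-s+1\le b$. By (\ref{rec}) and induction,
\[
R(v)R(v^*)=\frac{\gamma(x,y+1)}{\delta(x^*+1,y^*)}\cdot\frac{\gamma(x^*,y^*+1)}{\delta(x+1,y)}\le1.
\]
If $v\ne v^*$, neither point is critical, so $\gamma(v)=\frac{R(v)}{1+R(v)}\le\frac1{1+R(v^*)}=\delta(v^*)$. If $v=v^*$, then $R(v)\le1$, so $\gamma(v)=R(v)\delta(v)\le\delta(v)$.

(ii) If $x\ge a$ then $R_\theta=0$, and if $x<a$ and $y\ge b'$ then $R_{\theta'}=\infty$. All other points are inner for both types, and the claim follows from (\ref{rec}) by downward induction on $x+y$.
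\end{proof}

For $1\le r\le a-s$ put
\[
\lambda_r=\frac r{s+r-1}\cdot\frac{b-r}{a-s+1-r}.
\]
Both factors are non-decreasing in $r$. Let $\rho$ be the largest $r$ with $\lambda_r\le1$, or $\rho=0$ if there is none. With $k=s+2r$ we have
\begin{equation}\label{ratio}
\frac{|\cF_{r-1}\setminus\cF_r|}{|\cF_r\setminus\cF_{r-1}|}
=\frac{\binom{k-2}{r-1}\binom{n-k}{a-s-r+1}}{\binom{k-2}r\binom{n-k}{a-s-r}}=\lambda_r.
\end{equation}
Hence $M_\theta=|\cF_\rho|$.

\begin{lemma}\label{value}
$w(s,0)=M_\theta$.
\end{lemma}

\begin{proof}
We first decide which term attains the maximum in (\ref{wdef}). The inner critical points are $v_1,\dots,v_{a-s}$, and
\begin{equation}\label{lam}
\lambda_r\,\frac{a-x}{b-y}=\frac{c(v_r)}{1-c(v_r)}\qquad\text{at }(x,y)=v_r.
\end{equation}
By downward induction, $w(x,y)=\binom{n-x-y}{a-x}$ at all points of the box with $x+y\ge s+2\rho$. Indeed, the binomial values on one diagonal give $R=\frac{a-x}{b-y}$ at the inner points of the preceding one. At an inner point $v_r$ with $r>\rho$, (\ref{lam}) then gives
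\begin{equation}\label{slack}
\frac{R(v_r)}{1+R(v_r)}<c(v_r),
\end{equation}
so the first term attains the maximum.

We claim that $\gamma(v_r)=c(v_r)$ for $1\le r\le\rho$. Call the diagonal $x+y=k$ \emph{$\lambda$-good} if $R\ge\lambda\frac{a-x}{b-y}$ at its inner points. Let $1\le r\le\rho$, let $\lambda=\lambda_r\le1$, and suppose that the diagonal $k\in\{s+2r-1,s+2r-2\}$ is $\lambda$-good. At its points in the box,
\[
\gamma\ge\frac{\lambda(a-x)}{\lambda(a-x)+b-y},\qquad\delta\le\frac{b-y}{\lambda(a-x)+b-y}.
\]
Here we use that its only possible critical point is $v_r$, where the first fraction equals $c(v_r)$ by (\ref{lam}). At an inner point of the diagonal $k-1$, with $p=a-x$ and $q=b-y$, (\ref{rec}) now gives
\[
R\ge\frac{\lambda p}{\lambda p+q-1}\cdot\frac{\lambda(p-1)+q}q\ge\frac{\lambda p}q.
\]
So the diagonal $k-1$ is $\lambda$-good as well. If $\rho\ge1$, the diagonal $s+2\rho-1$ is $1$-good. Since $\lambda_{r-1}\le\lambda_r$, it follows that the diagonal $s+2r-1$ is $\lambda_r$-good for every $1\le r\le\rho$. By (\ref{lam}), this proves the claim.

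Now put $\Sigma_r=\sum_{x=s+r}^{s+2r}\binom{s+2r}xw(x,s+2r-x)$. Then $\Sigma_0=w(s,0)$ and $\Sigma_\rho=|\cF_\rho|$. Let $1\le r\le\rho$ and $k=s+2r$. The claim gives
\[
\binom{k-2}{s+r-1}w(v_r)=\binom{k-2}{r-1}\frac{k-1}r\,w(s+r,r)=\binom{k-1}{s+r-1}w(s+r,r).
\]
At non-critical points (\ref{wdef}) is additive, so two applications of Pascal's rule yield
\[
\Sigma_{r-1}=\binom{k-2}{s+r-1}w(v_r)+\sum_{x=s+r}^{k-1}\binom{k-1}xw(x,k-1-x)=\Sigma_r.
\]
Thus $w(s,0)=|\cF_\rho|=M_\theta$.
\end{proof}

\subsection{A substitute for the local LYM-inequality}

Let $\cU$ be a standard family on $[k]$, $k>s$. For $\cZ\subseteq2^{[k-1]}$ put
\[
\cU[\cZ]=\{S\in2^{[k-1]}\setminus\cZ:S\in\cU\}\cup\{S\in\cZ:S+k\in\cU\}.
\]
This way of removing the last element is modelled on the generating set method of Ahlswede and Khachatrian \cite{AK}; see also \cite{Fil}. What matters here is that $\cZ$ can be chosen independently of $\cU$ and monotonically in the type.

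Choose $\xi\in(0,1)$ and $z\in[k-1]$ uniformly and independently. For $S\subseteq[k-1]$ let $v(S)=(x,y)=(|S|,k-1-|S|)$. Put $S$ in $\cZ_\theta$ if and only if
\[
\begin{cases}
\xi<\gamma_\theta(x,y),&\text{when }x-y<s-1,\\
1-\xi<\gamma_\theta(x,y),&\text{when }x-y>s-1,\\
z\notin S\text{ and }\xi<\gamma_\theta(x,y)/c(x,y),&\text{when }x-y=s-1.
\end{cases}
\]
In the last case $v(S)$ is critical and $\Pr(z\notin S)=c(x,y)$. So in all cases $\Pr(S\in\cZ_\theta)=\gamma_\theta(v(S))$. We use the same $\xi$ and $z$ for all types. By Lemma~\ref{mono}(ii), $\cZ_\theta\subseteq\cZ_{\theta'}$ whenever $\theta\preceq\theta'$.

\begin{lemma}\label{step}
For every outcome, $\cU[\cZ_\theta]$ is an $s$-intersecting up-set on $[k-1]$.
\end{lemma}

\begin{proof}
Let $S\in\cU[\cZ_\theta]$. Then $S+k\in\cU$, so by shiftedness $S+x\in\cU$ for every $x\in[k-1]\setminus S$. All members of $\cU$ inside $[k-1]$ belong to $\cU[\cZ_\theta]$, so this family is an up-set.

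Suppose that two of its members satisfy $|S\cap S'|<s$. Comparing $S+k$ with $S'+k$ gives $|S\cap S'|=s-1$. If some $x\in[k-1]$ lay outside $S\cup S'$, then $S+x$ and $S'+k$ would be members of $\cU$ with only $s-1$ common elements. Hence $S\cup S'=[k-1]$, and so $v(S')=v(S)^*$. Also $S\notin\cU$, by comparison with $S'+k$, and likewise $S'\notin\cU$. Thus $S,S'\in\cZ_\theta$.

If $v(S)=v(S')$, this forces $z\notin S\cup S'$, which is impossible. Otherwise it forces $\gamma(v(S))+\gamma(v(S'))>\xi+(1-\xi)=1$, contrary to Lemma~\ref{mono}(i).
\end{proof}

The only standard families on $[s]$ are $\emptyset$ and $\{[s]\}$. For a standard family $\cU$ on $[k]$, define its \emph{survival probability} by
\[
P_\theta(\cU)=|\cU|\quad\text{if }k=s,\qquad P_\theta(\cU)=\mathbb E\,P_\theta\big(\sigma(\cU[\cZ_\theta])\big)\quad\text{if }k>s.
\]
This is well defined by Lemma~\ref{step}. Clearly $0\le P_\theta\le1$ and $P_\theta(\emptyset)=0$.

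\begin{theorem}\label{surv}
Let $\cV\subseteq\cU$ be standard families on $[k]$, and let $\theta=(a,b)$ be a type with $n=a+b$.
\begin{enumerate}[(i)]
\item If $\theta\preceq\theta'$, then $P_\theta(\cV)\le P_{\theta'}(\cU)$.
\item If $k\le n$, then $M_\theta\big(P_\theta(\cU)-P_\theta(\cV)\big)\ge\sum_{S\in\cU\setminus\cV}w(|S|,k-|S|)$.
\item If $k\ge n$, then $M_\theta\big(P_\theta(\cU)-P_\theta(\cV)\big)\ge\big|(\cU\setminus\cV)\cap\binom{[n]}a\big|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each part is proved by induction on $k$. Part (i) follows from $\cV[\cZ_\theta]\subseteq\cU[\cZ_{\theta'}]$, since $\sigma$ preserves inclusions.

For $k=s$, part (ii) is Lemma~\ref{value}. Let $k>s$ and $\cD=\cU\setminus\cV$. A set $S\subseteq[k-1]$ lies in $\cU[\cZ_\theta]\setminus\cV[\cZ_\theta]$ with probability
\[
q(S)=\big(1-\gamma(v(S))\big)\mathbf 1_{S\in\cD}+\gamma(v(S))\mathbf 1_{S+k\in\cD}.
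\]
As $\sigma$ preserves inclusions and level sizes, induction shows that the left side of (ii) is at least $\sum_{S\subseteq[k-1]}q(S)w(v(S))$. By (\ref{super}), this is at least the right side.

For $k=n$, part (iii) is part (ii). Let $k>n$. Since $\gamma(a,y)=0$ for all $y$, level $a$ of $\cU[\cZ_\theta]$ is $\cU\cap\binom{[k-1]}a$. This level is shifted, so $\sigma$ fixes it. The same holds for $\cV$, and induction applies.
\end{proof}

\section{Proofs of main results}

Extension of scalars preserves the dimensions of all sums and intersections. We therefore assume that the field is infinite.

\subsection{The weighted inequality}

\begin{proof}[Proof of Theorem~\ref{main}]
Following F\"uredi \cite{F84}, intersect all the subspaces with a subspace of codimension $t$ in general position to every $A_i$, $B_i$ and $A_i\cap B_i$. This gives a system satisfying the hypotheses with $t=0$ and the same $a_i$, $b_i$ and $s$. So assume $t=0$.

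The pairs $\theta_j=(a_j,b_j)$ are types, and $\theta_1\preceq\dots\preceq\theta_m$. Put $n_j=a_j+b_j\le d=\dim V$. Let $I_j$ be the ideal of $\bigwedge V$ generated by $\tilde A_1,\dots,\tilde A_j$, with $I_0=0$. By Lemma~\ref{generic}, there is a basis such that every $\cU_j=\cH(I_j)$ is shifted and $(A_j+B_j)\cap H_{[n_j]}=0$ for every $j$. The ideal $I_j$ is spanned by elements $\tilde C$ with $C$ containing some $A_i$. So, by Lemma~\ref{init},
\[
\emptyset=\cU_0\subseteq\cU_1\subseteq\dots\subseteq\cU_m
\]
are standard families on $[d]$.

Fix $j$. Let $\pi$ be the algebra endomorphism of $\bigwedge V$ that fixes $e_x$ for $x\le n_j$ and kills the other $e_x$. It is injective on $A_j\oplus B_j$, so $\pi\tilde A_j\wedge\pi\tilde B_j\ne0$. On the other hand, $I_{j-1}\wedge\tilde B_j=0$ by the skew condition. Hence $\pi\tilde A_j\notin\pi I_{j-1}$, and $\pi I_j$ is strictly larger than $\pi I_{j-1}$ in degree $a_j$.

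The subsets of $[n_j]$ have smaller $\omega$ than all other sets. Thus $\cH(\pi I)=\cH(I)\cap2^{[n_j]}$ for every graded ideal $I$. It follows that $\cU_j\setminus\cU_{j-1}$ contains a member of $\binom{[n_j]}{a_j}$. Put $p_j=P_{\theta_j}(\cU_j)$ and $p_0=0$. Parts (iii) and (i) of Theorem~\ref{surv} give
\begin{equation}\label{chain}
p_j\ge P_{\theta_j}(\cU_{j-1})+\frac1{M_{\theta_j}}\ge p_{j-1}+\frac1{M_{\theta_j}}.
\end{equation}
Summing over $j$ and using $p_m\le1$ proves (\ref{mainineq}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sets}]
Replace each set $S$ by $\spn\{e_x:x\in S\}$. For the second statement, list $\mathcal A$ in order of non-decreasing size and take $B_i=[n]\setminus A_i$ and $t=0$.
\end{proof}

\subsection{Extremal structures}

We need two lemmas. The first is a strict form of Theorem~\ref{surv}(i).

\begin{lemma}\label{strict}
Let $\theta\preceq\theta'$, and suppose that $a<a'$ or $M_\theta\ne M_{\theta'}$. If $\cU$ is standard and $P_\theta(\cU)=P_{\theta'}(\cU)$, then this number is $0$ or $1$.
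\end{lemma}

\begin{proof}
In this proof, ``inner'' refers to $\theta$. We first show that $R_\theta<R_{\theta'}$ at all inner points. This is clear if $y\ge b'$. Since $\delta$ is strictly decreasing in $R$, (\ref{rec}) and Lemma~\ref{mono}(ii) carry strict inequality from $(x+1,y)$ to $(x,y)$. So it suffices to treat the column $x=a-1$.

If $a<a'$ and $y<b'$, then $\delta_{\theta'}(a,y)<1=\delta_\theta(a,y)$, and (\ref{rec}) applies. Otherwise $a=a'$ and $b'<b$. Then $\rho_\theta<a-s$, since otherwise $\rho_{\theta'}=a-s$ too and $M_\theta=M_{\theta'}=\binom{2a-s}a$. By (\ref{slack}), we have $R_\theta/(1+R_\theta)<c$ at every inner point of the column. There, $R_\theta<R_{\theta'}$ implies $\gamma_\theta<\gamma_{\theta'}$, so (\ref{rec}) and downward induction from $y=b'$ give the assertion. Consequently,
\begin{equation}\label{strictg}
\gamma_\theta<\gamma_{\theta'}\qquad\text{at all non-critical inner points.}
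\end{equation}

Define the \emph{core} of a family on $[k]$ as the union of its levels $x$ with $\min\{a,k-b\}\le x\le a$. For $k\le n$, these are exactly the levels with $w_\theta(x,k-x)>0$. We have $\gamma_\theta=0$ when $x=a$, and $\gamma_\theta=1$ when $x<a$ and $y=b$. So the core of $\cU[\cZ_\theta]$ is determined by $\cZ_\theta$ and the core of $\cU$. By induction, $P_\theta(\cU)$ depends only on the core of $\cU$.

We now prove the lemma by induction on $k$, the case $k=s$ being trivial. Put $\cV=\sigma(\cU[\cZ_\theta])$ and $\cV'=\sigma(\cU[\cZ_{\theta'}])$. By Theorem~\ref{surv}(i) and the hypothesis, almost surely
\[
P_\theta(\cV)=P_\theta(\cV')=P_{\theta'}(\cV)=P_{\theta'}(\cV').
\]
By induction, $P_\theta(\cV)\in\{0,1\}$ almost surely. It remains to show that $P_\theta(\cV)$ is constant. This is clear if $k>n$, because the core of $\cV$ is then not random.

Let $k\le n$. By Theorem~\ref{surv}(ii), $\cU[\cZ_\theta]$ and $\cU[\cZ_{\theta'}]$ almost surely have the same core. By (\ref{strictg}), there is therefore no $S\subseteq[k-1]$ with $S\notin\cU$, $S+k\in\cU$ and $v(S)$ inner and non-critical. So the core of $\cU[\cZ_\theta]$ can be random only in one level $x<a$, for which $(x,k-1-x)$ is critical.

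Suppose that $P_\theta(\cV)=0$ for some outcome. By Theorem~\ref{surv}(ii), the core is empty for that outcome. Then all the non-random levels of the core are always empty. If the exceptional level $x$ exists, these include level $x+1$. Since $\cU[\cZ_\theta]$ is an up-set, level $x$ is then always empty too. Hence $P_\theta(\cV)=0$ for every outcome.
\end{proof}

The second lemma lifts Theorem~\ref{unique} to subspaces. For $s=1$, the existence of $T_0$ below follows from the theorem of Bulavka, Gandini and Woodroofe \cite{BGW}. Like \cite{BGW,W}, we compare a subspace with its degenerations.

\begin{lemma}\label{rigid}
Let $\theta=(a,b)$ be a type with $a>s$, and suppose that $s\ge2$ or $a<b$. Let $C_1,\dots,C_m$ be $a$-dimensional subspaces of a space $Q$ of dimension $n=a+b$, with $\dim(C_i\cap C_j)\ge s$ for all $i,j$. Suppose that $W=\spn\{\tilde C_1,\dots,\tilde C_m\}$ has dimension $M_\theta$. Then there are an $r$ with $|\cF_r|=M_\theta$ and a subspace $T_0$ of dimension $s+2r$ such that $\dim(C_i\cap T_0)\ge s+r$ for all $i$. Moreover,
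\begin{equation}\label{tight}
\sum(C_i\cap C_j)=T_0=\bigcap(C_i+C_j),
\end{equation}
where the sum and the intersection run over the pairs with $\dim(C_i\cap C_j)=s$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{generic}(ii) to the ideal generated by $W$, to get a basis for which $\cH(W)$ is shifted. By Lemma~\ref{init} and Theorem~\ref{unique}, $\cH(W)$ is a shifted copy of a largest Frankl family, so $\cH(W)=\cF_r$ for some $r$. Put $k=s+2r$, $K=[k]$ and $L=[n]\setminus K$. By (\ref{ratio}) and the maximality of $|\cF_r|$,
\begin{equation}\label{cases}
r=0\ \text{ if }s=1,\qquad r=a-s\ \text{ if }b=a-s+1.
\end{equation}
The space $W$ has a unique reduced basis
\[
u_F=e_F+\sum_{G\notin\cF_r}\alpha_{F,G}\,e_G\qquad(F\in\cF_r),
\]
and $\alpha_{F,G}=0$ unless $\omega(G)>\omega(F)$.

\emph{Step 1: normalizing the basis.} For $x\in K$ and $y\in L$, fix $F_{xy}\in\cF_r$ with $x\in F_{xy}$, $y\notin F_{xy}$ and $|F_{xy}\cap K|=s+r$. Put $\alpha_{xy}=\alpha_{F_{xy},F_{xy}-x+y}$. The substitution $e_x\mapsto e_x+\tau e_y$ adds to each monomial at most one term, whose weight $\omega$ is larger by $2^y-2^x$. Hence it preserves $\cH(W)$. After reducing the basis again, every $\alpha_{F,G}$ with $\omega(G)-\omega(F)<2^y-2^x$ is unchanged, and $\alpha_{xy}$ has changed by $\pm\tau$. The numbers $2^y-2^x$ are distinct. Treating the pairs $(x,y)$ in increasing order of these numbers, we obtain a basis of $Q$ in which every $\alpha_{xy}$ is zero.

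\emph{Step 2: now every $\alpha_{F,G}$ is zero.} Suppose not. Consider the vectors $\mathbf 1_G-\mathbf 1_F\in\mathbb R^n$ with $\alpha_{F,G}\ne0$. They generate a pointed cone, as $\omega$ is positive on them. Choose one of them, $\mathbf 1_Y-\mathbf 1_X$ with $X\cap Y=\emptyset$, on an extreme ray. No other of these vectors lies on that ray, since their entries are $0$ or $\pm1$. So there is a weight $\omega'$ with distinct subset sums that is negative on $\mathbf 1_Y-\mathbf 1_X$ and positive on all the others.

Let $\cD\neq\emptyset$ consist of those $F\in\cF_r$ with $X\subseteq F$, $Y\cap F=\emptyset$ and $\alpha_{F,\hat F}\ne0$, where $\hat F=(F\setminus X)\cup Y$. With respect to $\omega'$, the initial set of $u_F$ is $\hat F$ if $F\in\cD$, and is $F$ otherwise. By Lemma~\ref{init},
\begin{equation}\label{prop}
F\in\cD,\quad F'\in\cF_r,\quad|F'\cap\hat F|<s\quad\Longrightarrow\quad F'\in\cD.
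\end{equation}
For $F\in\cD$ we have $\hat F\notin\cF_r$, so $|X\cap K|>|Y\cap K|$. As $|X|=|Y|$, we may fix $x\in X\cap K$ and $y\in Y\cap L$.

We claim that $|K\setminus\hat F|=r+1$ for every $F\in\cD$. Otherwise $|K\setminus\hat F|\ge r+2$, and so $s\ge2$ by (\ref{cases}). We choose $F'$ as follows.
\begin{itemize}
\item If $a>s+r$, take $a-s+1\le b$ elements outside $\hat F$, at least $r+2$ of them in $K$. Add $y$, and then $s-2$ further elements, taken from $K$ as long as possible.
\item If $a=s+r$, then $r\ge1$. Take an $a$-subset of $K-x$ with at least $r+1$ elements outside $\hat F$.
\end{itemize}
In both cases $F'\in\cF_r$ and $|F'\cap\hat F|<s$. But $F'\notin\cD$, because $y\in F'$ or $x\notin F'$. This contradicts (\ref{prop}) and proves the claim.

Let $F\in\cD$. Then $|K\cap\hat F|=s+r-1$ and $|L\setminus\hat F|=b-r-1$. By (\ref{prop}), $\cD$ contains every set
\begin{equation}\label{nbr}
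F'=(K\setminus\hat F)\cup E\cup E',\qquad E\in\binom{K\cap\hat F}{s-1},\quad E'\in\binom{L\setminus\hat F}{a-s-r}.
\end{equation}
Such a set has $|F'\cap K|=s+r$, so the claim applied to $F'$ gives $|X\cap K|=|Y\cap K|+1$. Next, $Y\cap K=\emptyset$: if $s=1$ then $K=\{x\}$, and otherwise $E$ could be chosen to meet $Y$. Also $X\cap L=\emptyset$: by (\ref{cases}), either $a-s-r=0$ or $b-r-1>a-s-r$, so $E'$ can avoid any given element. Hence $X=\{x\}$ and $Y=\{y\}$, and $|F\cap K|=s+r$ for all $F\in\cD$.

The map $F\mapsto(K\setminus F,F\cap L)$ identifies the $a$-sets with $x\in F$, $y\notin F$ and $|F\cap K|=s+r$ with the elements of
\[
\binom{K-x}r\times\binom{L-y}{a-s-r}.
\]
By (\ref{nbr}), $\cD$ is closed under adjacency in the direct product of the two Kneser graphs on these factors. We have
\[
|K-x|=2r+(s-1),\qquad|L-y|=2(a-s-r)+(b-a+s-1).
\]
So by (\ref{cases}), each factor is either a single vertex with a loop, or connected and non-bipartite. The product is therefore connected. Thus $F_{xy}\in\cD$, contradicting $\alpha_{xy}=0$.

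\emph{Step 3: the subspace $T_0$.} Put $T_0=\spn\{e_1,\dots,e_k\}$. By Step 2,
\[
W=\spn\{e_F:F\in\cF_r\}={\bigwedge}^{s+r}T_0\wedge{\bigwedge}^{a-s-r}Q.
\]
So the first equality holds for every basis of $Q$ whose first $k$ vectors span $T_0$. Choosing such a basis in which $C_i$ is a coordinate subspace, we see that $\dim(C_i\cap T_0)\ge s+r$. If $\dim(C_i\cap C_j)=s$, counting dimensions inside $T_0$ now gives $C_i\cap C_j\subseteq T_0\subseteq C_i+C_j$.

Put $S=[s]$. As $n>2a-s$, there are $F,G\in\cF_r$ with $F\cap G=S$ and $n\notin F\cup G$. Then $\iota_Se_F\wedge\iota_Se_G\wedge e_n\ne0$. So, for every basis as above, there are $i,j$ with
\[
\iota_S\tilde C_i\wedge\iota_S\tilde C_j\wedge e_n\ne0.
\]
By (\ref{contr}), $C_i\cap C_j\cap H_S=0$. Hence $\dim(C_i\cap C_j)=s$ and $C_i\cap C_j\not\subseteq\spn\{e_2,\dots,e_k\}$. Moreover, $e_n$ lies outside $(C_i\cap H_S)\oplus(C_j\cap H_S)$. This space equals $(C_i+C_j)\cap H_S$, as both have dimension $2a-2s$. So $e_n\notin C_i+C_j$. Since $\spn\{e_2,\dots,e_k\}$ can be any hyperplane of $T_0$, and $e_n$ any vector outside $T_0$, (\ref{tight}) follows.
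\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Equality in (\ref{mainineq}) forces equality throughout (\ref{chain}). So for $2\le j\le m$,
\[
0<P_{\theta_{j-1}}(\cU_{j-1})=P_{\theta_j}(\cU_{j-1})<1.
\]
By Lemma~\ref{strict}, $a_{j-1}=a_j$ and $M_{\theta_{j-1}}=M_{\theta_j}$. This proves the first assertion.

Return to the original system, and assume that we are not in the excluded case. If $a=s$, then $m=1$ and we take $r=0$ and $T=A_1$. Let $a>s$. By enlarging $V$ and adding new basis vectors to the $B_i$, we may assume that every $b_i$ equals $b:=b_1$. Put $n=a+b$. Call $(i,j)$ \emph{tight} if $\dim(A_i\cap A_j)=t+s$, and let
\[
T=\sum_{(i,j)\text{ tight}}(A_i\cap A_j).
\]
This subspace is defined over the original field, and it is a coordinate subspace in the case of sets. We show that it has the required properties.

Let $\phi:V\to\bar V$ be a quotient map with $\dim\bar V=n+t$, whose kernel is in general position to all $B_i$, $A_i+A_j$, $A_i+B_i$ and $A_i+T$. Then $\phi$ is injective on each $B_i$ and each $A_i+A_j$. Also $\phi(A_i+B_i)=\bar V$, so $\dim(\phi A_i\cap\phi B_i)=t$. Put
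\[
\bar T=\bigcap_{(i,j)\text{ tight}}\phi(A_i+A_j).
\]
Choose $Q\subseteq\bar V$ of codimension $t$, in general position to the subspaces $\phi A_i$, $\phi B_i$, $\phi T$, $\bar T$ and to their pairwise sums and intersections. Put $C_i=\phi A_i\cap Q$ and $D_i=\phi B_i\cap Q$.

The pairs $(C_i,D_i)$ form a skew $0$-system, so $\tilde C_j\wedge\tilde D_j\neq0$ and $\tilde C_i\wedge\tilde D_j=0$ for $i<j$. Hence $\tilde C_1,\dots,\tilde C_m$ are linearly independent. Also $\dim(C_i\cap C_j)=\dim(A_i\cap A_j)-t$. Thus Lemma~\ref{rigid} applies and gives $r$ and $T_0$.

For a tight pair, $C_i+C_j=\phi(A_i+A_j)\cap Q$, since both sides have dimension $2a-s$. By (\ref{tight}), $\bar T\cap Q=T_0$. By general position,
\[
\dim\bar T=t+s+2r,\qquad\dim(\phi A_i\cap\bar T)\ge t+s+r.
\]
Counting dimensions inside $\bar T$ shows that $\phi A_i\cap\phi A_j\subseteq\bar T$ for tight pairs, so $\phi T\subseteq\bar T$. By (\ref{tight}) again, $\phi T\cap Q\supseteq T_0$, so $\dim\phi T\ge t+s+2r$. Hence $\phi T=\bar T$.

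Finally, $\dim\phi(A_i+T)\le a+t+r<n+t$. By general position, $\phi$ is injective on $A_i+T$. Therefore $\dim T=t+s+2r$ and $\dim(A_i\cap T)\ge t+s+r$.
\end{proof}

\subsection{Arbitrary sizes}

We use a continuous form of Katona's circle method \cite{K}.

\begin{proof}[Proof of Proposition~\ref{three}]
The $(b+1)$-subsets of $[2b+1]$, paired with their complements, give the sum $(2b+1)/(b+1)$. This proves the last assertion.

For the upper bound, assume $m\ge2$, so that $a_i\ge2$ and $b_i\ge1$. Put $n_i=a_i+b_i$. Place the elements independently and uniformly on a circle of length $1$. Call $i$ \emph{good} if $A_i$ is an interval in the cyclic order of $A_i\cup B_i$; this has probability $n_i/\binom{n_i}{a_i}$. For good $i$, let $J_i$ be the smallest arc containing $A_i$ and missing $B_i$. Let $g_i$ be its distance from $B_i$, and let $\ell_i=|J_i|+2g_i\le1$.

Given that $i$ is good, the spacings of $A_i\cup B_i$ are distributed as $n_i$ independent standard exponential variables divided by their sum, and this normalized vector is independent of the sum. Twice the minimum of two such variables is again standard exponential. So $2g_i/\ell_i$ and $2g_i$ have conditional means $1/a_i$ and $1/n_i$, and
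\[
\mathbb E\sum_{i\text{ good}}2g_i\Big(\frac1{\ell_i}-1\Big)=\sum_{i=1}^m\binom{n_i-1}{a_i-1}^{-1}-\sum_{i=1}^m\binom{n_i}{a_i}^{-1}.
\]
By Theorem~\ref{bol}, it suffices to show that $\sum_{i\text{ good}}g_i(1/\ell_i-1)\le1$ always holds.

Call the two open arcs of length $g_i$ adjacent to $J_i$ the left and right \emph{margins} of $i$. Left margins of distinct $i$ and $j$ are disjoint. Indeed, starting from a common point, $A_i$ would precede $B_i$ and $A_j$ would precede $B_j$, contrary to cross-intersection. The same holds for right margins. If the left margin of $i$ meets the right margin of $j$, then $\ell_i+\ell_j\ge1$, because $J_i\cap J_j\ne\emptyset$.

Let $h$ be a good index with $\ell_h$ least. For every other good $i$, the arc $J_h$ meets both $A_i$ and $B_i$, so it contains a margin of $i$. Thus each good $i$ has a margin inside the arc of length $\ell_h$ formed by $J_h$ and its margins. Give one such margin the density $1/\ell_i-1$. A point lies in at most two of the chosen margins, and if it lies in two, one of their indices has $\ell\ge1/2$. So the total density is everywhere at most $1/\ell_h$. Integrating over the arc gives the required bound.
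\end{proof}

\section{Conclusion}

We have obtained the sharp weighted inequality for monotone hemi-bundled systems, for every $s$, every $t$ and every field. The following example shows that each condition on the sizes in Theorem~\ref{main} is needed, for every $s$. It extends an example of Wagner reported in \cite{YKXZG}.

Let $b\ge s+1$ and $n=b+s+1$. Take $A_i=[s]\cup\{s+i\}$ and $B_i=[n]\setminus A_i$ for $1\le i\le b+1$. As $AK(n,s+1,s)=b+1$, these pairs already give equality in (\ref{mainineq}). Add one more pair $(A,B)$, where $A=[n]\setminus\{1\}$ and $B$ consists of $1$ and some new elements. All the intersection conditions hold in any order of the pairs, and the sum now exceeds $1$.
\begin{itemize}
\item If $|B|=b+1$ and the new pair comes last, only $b_1\ge\dots\ge b_m$ fails.
\item If $|B|=b+1$ and the new pair comes first, only $a_1\le\dots\le a_m$ fails.
\item If $|B|=b$ and the new pair comes last, both sequences are monotone and $a_m=b_m+s$. (Here $AK(a_m+b_m,a_m,s)=\binom{a_m+b_m}{a_m}$.)
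\end{itemize}

Two questions remain open. First, we have not determined the best constant in Proposition~\ref{three}. It lies between $2$ and $3$, and we expect it to be $2$. Second, Theorem~\ref{stab} describes only the first family of an extremal system. It would be interesting to describe the subspaces $B_i$ as well, when $\dim(A_i\cap B_j)>t$ holds for all $i\ne j$.

\end{document}
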